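\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\soft}{\mathrm{soft}}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{The Change-point Detection Boundary for High-dimensional Linear Models with Temporal Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax boundary for detecting coefficient changes in a high-dimensional regression whose covariates may react to the whole past, without stationarity or mixing. Let $p\ge n^{1+\gamma}$, let the coefficient be $k$-sparse under the null hypothesis, and let an $s$-sparse jump of size $\kappa$ separate two stable stretches of length $\Delta\gtrsim k\log p$. Up to constants, the boundary is
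$\kappa^2=\min\{1,\ s\log p/\Delta+(k\log p/\Delta)^2\}$.
The faster $\sqrt p$ regime of independent data disappears, so temporal dependence can cost a polynomial factor. We also find the exact order of the power that a test must give up on independent data in order to remain valid under feedback. One test attains both boundaries without knowing $s$. The lower bounds follow from an imitation theorem: a regression with a constant coefficient, independent Gaussian errors and almost isotropic covariates can reproduce, through feedback, a large family of models with changing coefficients. Finally, we localize multiple change points and show that feedback slows localization as well.
\end{abstract}

\section{Introduction}

Regressions with more covariates than observations are routinely fitted to time series, and the analyst then needs to know whether the coefficients stayed constant. For independent observations the limits of this problem are largely understood. Sparse changes are treated by \citet{rinaldo} and \citet{gaowang}, among others. \citet{choli} obtain the detection boundary up to logarithmic factors and show that it stops growing once the sparsity of the change exceeds about $\sqrt p$. The same transition occurs in signal detection \citep{itv} and for changes in a mean vector \citep{lgs}.

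Temporal dependence was brought into the testing problem by \citet{zhao}. Their QF-CUSUM test applies to stationary, geometrically $\beta$-mixing data with $s$-sparse coefficients and $s\log p=o(\sqrt n)$. It detects jumps whose squared size is of larger order than $s\log p/n$, and they prove a matching lower bound when $s$ is polynomially smaller than $\sqrt p$. \citet{xu} and \citet{ckl} study localization and inference under functional dependence. In all of this work, to our knowledge, the lower bounds are proved with independent data, and the upper bounds assume that dependence decays fast. These results leave open whether dependence itself ever makes a change harder to detect.

The classical assumption of time series regression involves no such decay. It asks that the errors be martingale differences, and it lets the covariates respond to everything observed earlier \citep{laiwei}. We call this response \emph{feedback}. It is present whenever covariates such as interest rates, prices or treatments are set in the light of past outcomes. \citet{ms} show that feedback can make least squares inconsistent when $p$ is proportional to $n$. \citet{khamaru} and \citet{lin} study its effect on the normalized error of a single coefficient when $p\ll n$, and \citet{guptaseo} construct break tests for dependent data with $p^3=o(n)$. We know of no detection boundary under feedback for $p\gg n$.

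This paper supplies that boundary, and makes three contributions. The first is Table~\ref{tab}, which holds for every sparsity $s$ of the jump and has no logarithmic gaps. Its first row is a benchmark, close to the result of \citet{choli}. Its last row, which we prove for general spacing, is the boundary under feedback and has no $\sqrt p$ regime. Its middle row shows that merely allowing for feedback costs power on data that are in fact independent. The second contribution is the imitation theorem behind the lower bounds, which is not specific to change points. The third is an estimator of multiple change points, together with a lower bound on localization under feedback.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline\hline
Level required over & Power required over & Order of $n\kappa^2$, capped at $n$\\\hline
i.i.d.\ Gaussian data & i.i.d.\ Gaussian data & $s\log(1+\sqrt p/s)$\\
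data with feedback & i.i.d.\ Gaussian data & $L+s\log(1+\sqrt{pL}/s)$\\
data with feedback & data with feedback & $L+s\log p$\\\hline\hline
\end{tabular}
\caption{Detection boundaries for $p\ge n^{1+\gamma}$ and spacing of order $n$. Here $k$ is the sparsity allowed under the null hypothesis and $L\asymp 1+(k\log p)^2/n$.}\label{tab}
\end{table}

Several ingredients have earlier sources. Debiasing with weights that do not look ahead is due to \citet{dmst} and, for sparse models, \citet{djm}. We choose such weights by the approachability strategy of \citet{blackwell} with an exponential potential \citep{cbl}. The term $(k\log p/n)^2$ has the order of the squared confidence interval length found by \citet{caiguo} for an unknown i.i.d.\ design. In our lower bound the covariates depend on the coefficient through its distance from the running posterior mean, as the informed trader's orders do in \citet{kyle}. The posterior is tracked by exponential tilts, as in \citet{eldan}.

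Section~\ref{sec:test} constructs the test and proves it optimal under feedback. Section~\ref{sec:adapt} makes it adapt to independent data, Section~\ref{sec:loc} treats localization, and Section~\ref{sec:con} lists what remains open. All proofs are in the Appendix.

\section{A Balanced CUSUM Test}\label{sec:test}

We observe $(x_i,y_i)\in\mathbb R^p\times\mathbb R$ with
\[
y_i=x_i^\top\beta_i+\epsilon_i,\qquad i=1,\dots,n,
\]
where the $\beta_i$ are nonrandom. The null hypothesis is
\[
H_0:\ \beta_1=\dots=\beta_n\quad\text{and}\quad\|\beta_1\|_0\le k .
\]
The alternative $H_a(\kappa)$ states that, for some integer $\eta\in[\Delta,n-\Delta]$, we have $\beta_i=\beta^-$ on $(\eta-\Delta,\eta]$ and $\beta_i=\beta^+$ on $(\eta,\eta+\Delta]$, where
\[
\|\beta^\pm\|_0\le k+s,\qquad \|\beta^+-\beta^-\|_0\le s,\qquad \|\beta^+-\beta^-\|\ge\kappa .
\]
The coefficients are arbitrary outside these two stretches, so any number of changes is allowed.

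We write $\|\cdot\|$ for the Euclidean and operator norms, $\mathbf e_j$ for the coordinate vectors, and $\|v\|_{(r)}$ for the maximum of $a^\top v$ over $r$-sparse unit vectors $a$. Constants $c,C$, and those implicit in $\asymp$ and $\lesssim$, depend only on the fixed quantities $B,\gamma,\alpha,\zeta$ introduced below.

\subsection{High-dimensional regression time series}

\begin{assumption}\label{a:fb}
The sequence $(x_i,\epsilon_i)$ is adapted to a filtration $(\F_i)$. For a constant $B\ge4$, the following hold almost surely for every $i$.\\
{\bf a.} (Martingale score) $\E(x_i\epsilon_i\mid\F_{i-1})=0$.\\
{\bf b.} (Eigenvalue) $\Sigma_i:=\E(x_ix_i^\top\mid\F_{i-1})\succeq B^{-1}I$.\\
{\bf c.} (Sub-Gaussian) $\E(e^{\epsilon_i^2/B}\mid\F_{i-1})\le2$, and $\E(e^{(v^\top x_i)^2/B}\mid\F_{i-1})\le2$ for all unit vectors $v$.
\end{assumption}

\begin{assumption}\label{a:dim}
We have $1\le k,s\le p$ and $p\ge n^{1+\gamma}$ for a constant $\gamma>0$. The integer $\Delta$ satisfies $C_0k\log p\le\Delta\le n/2$ for a sufficiently large constant $C_0$.
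\end{assumption}

The matrix $\Sigma_i$ is unknown and may be any function of time and of the past within these bounds. Assumption~\ref{a:dim} allows $k\log p$ to be a small multiple of $\Delta$, far beyond $\sqrt n$. It also makes $n$ as large as any constant that we need. It is in force throughout, except in Theorem~\ref{t:imit}, which states its own conditions.

Let $\D$ be the class of laws of $(x_i,\epsilon_i)_{i\le n}$ that satisfy Assumption~\ref{a:fb}. Let $\G\subset\D$ consist of those under which the pairs are i.i.d., with $x_i\sim N(0,\Sigma)$ independent of $\epsilon_i\sim N(0,\sigma^2)$, for unknown $\Sigma$ and $\sigma>0$. Fix $\alpha\in(0,1/2)$. For two classes $\mathcal P_0,\mathcal P_1$, the \emph{detection boundary} $\kappa_*(\mathcal P_0,\mathcal P_1)$ is the infimum of the $\kappa$ for which some test has type-I error at most $\alpha$ over $H_0$ with laws in $\mathcal P_0$, and type-II error at most $\alpha$ over $H_a(\kappa)$ with laws in $\mathcal P_1$. Put
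\[
\rho=\sqrt{\frac{k\log p}{\Delta}},\qquad L=1+\frac{(k\log p)^2}{\Delta},\qquad m=\lfloor\Delta/8\rfloor .
\]

\noindent{\bf Remark 1.} Assumption~\ref{a:fb} and the mixing assumption of \citet{zhao} are not nested. Serially correlated errors and lagged responses can be handled by thinning. Suppose that $(x_i,\epsilon_i)$ is $\beta$-mixing, possibly nonstationary, and satisfies {\bf a}--{\bf c} with unconditional expectations. If the mixing coefficient at lag $h$ is $b_h$, then every $h$-th observation forms a sequence within total variation $nb_h$ of an independent one with the same marginals, which belongs to $\D$. Theorem~\ref{t:upper} below then applies with $\lfloor\Delta/h\rfloor$ in place of $\Delta$ and with $nb_h$ added to the error probabilities.

\subsection{A bias-corrected linear form}

Fix a starting time $t_0$. Minimize $m^{-1}\sum_{i=t_0+1}^{t_0+m}(y_i-x_i^\top\beta)^2+C_\lambda\sqrt{\log p/m}\,\|\beta\|_1$ with a large constant $C_\lambda$, and keep the $2k$ entries of the minimizer that are largest in absolute value. Call the result $\widehat\beta$, the \emph{pilot}.

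\begin{lemma}\label{l:lasso}
Under Assumption~\ref{a:fb}, with probability at least $1-p^{-2}$, we have $\|\widehat\beta-\beta\|\le C\rho$ for every $t_0$ such that $\beta_i$ equals a $2k$-sparse vector $\beta$ on $(t_0,t_0+m]$.
\end{lemma}

For $i>t_0+m$ let $\widehat\epsilon_i=y_i-x_i^\top\widehat\beta$, and for an interval $\I$ let $g_\I=|\I|^{-1}\sum_{i\in\I}x_i\widehat\epsilon_i$. If $\beta_i-\widehat\beta=u$ on $\I$, then $g_\I$ is close to $\Sigma_\I u$, where $\Sigma_\I$ is the average of the $\Sigma_i$ over $\I$. Since $\Sigma_\I$ varies with $\I$, a CUSUM of these scores has a bias of order $\rho$ under $H_0$. We reduce this bias without estimating any covariance matrix.

For $r\le4k$, let $\N_r$ be the union, over all supports of size $r$, of a $1/2$-net of the unit sphere on that support. It can be chosen so that
\begin{equation}\label{e:net}
|\N_r|\le(5p)^r\qquad\text{and}\qquad\max_{a\in\N_r}a^\top v\ge\|v\|_{(r)}/2\quad\text{for all }v.
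\end{equation}
Given a unit vector $v$ and $\I=(t,t+d]$, put $\tau=\sqrt{k\log p/d}$ and $R_t=0$. For $i\in\I$ define recursively, with $0/0=0$,
\begin{equation}\label{e:bal}
\Lambda_i=\sum_{a\in\N_{4k}}a\exp(\tau a^\top R_{i-1}),\qquad
\omega_i=-B\,\frac{x_i^\top\Lambda_i}{\|\Lambda_i\|},\qquad
R_i=R_{i-1}+\omega_ix_i-v .
\end{equation}
Each weight $\omega_i$ pushes the imbalance $R_i$ back along the sparse directions in which it has grown. Our estimator of $v^\top u$ is $\widehat\theta_\I(v)=d^{-1}\sum_{i\in\I}\omega_i\widehat\epsilon_i$.

\begin{lemma}\label{l:bal}
Under Assumption~\ref{a:fb}, there is a constant $C_1$ such that the following holds with probability at least $1-p^{-2}$. For every $t_0$, every interval $\I\subset(t_0+m,n]$ of length $d\ge C_1k\log p$ on which $\beta_i-\widehat\beta$ equals a $4k$-sparse vector $u$, every $r\le4k$ and every $v\in\N_r$,
\[
|\widehat\theta_\I(v)-v^\top u|\le C\|u\|\sqrt{\frac{k\log p}d}+C\sqrt{\frac{r\log p}d}.
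\]
\end{lemma}

\subsection{Balanced CUSUM}

The \emph{monitor started at $t_0$} raises an alarm at time $t\le n$ if, for some $d$ with $t-2d\ge t_0+m$, the intervals $\I=(t-2d,t-d]$ and $\J=(t-d,t]$ satisfy one of the following rules. Here $C_2$ is a large constant.
\begin{itemize}
\item[(T1)] $d\ge C_1k\log p$, and $|\widehat\theta_\J(v)-\widehat\theta_\I(v)|>C_2\sqrt{(r\log p+L)/d}$ for some $r\le4k$ and $v\in\N_r$.
\item[(T2)] $d\ge\log p$, and $\|g_\J\|_{(r)}>C_2(\rho+\sqrt{r\log p/d})$ for some $r\ge1$.
\item[(T3)] $d=m$, and $d^{-1}\sum_{i\in\J}\widehat\epsilon_i^{\,2}>C_2$.
\end{itemize}
Rule (T1) finds jumps that are smaller than the error of the pilot, (T2) finds larger ones, and (T3) finds jumps above a constant size. The \emph{balanced CUSUM test} rejects $H_0$ if the monitor raises an alarm for some $t_0\ge0$. It uses $k$, $\Delta$ and $B$, but not $s$.

\subsection{Theoretical guarantees}

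\begin{theorem}\label{t:upper}
Under Assumption~\ref{a:fb}, the balanced CUSUM test has type-I error at most $1/p$. Its type-II error over $H_a(\kappa)$ is at most $1/p$ whenever
\[
\kappa^2\ge C\min\Big\{1,\frac{s\log p+L}{\Delta}\Big\}.
\]
\end{theorem}

When $s\ll k$ and $\rho$ is small, this is far below the squared estimation error $\rho^2$, which is the level at which QF-CUSUM operates.

\subsection{Lower bound of the detection boundary}

Let $f=(f_1,\dots,f_n)$, where $f_i\in\mathbb R^p$ is a measurable function of $(x_j,y_j)_{j<i}$. Let $Q_f$ be the law of the data under which, given the past,
\[
y_i\sim N(0,1)\qquad\text{and}\qquad x_i\mid y_i\sim N(y_if_i,I).
\]
Thus $Q_0$ is pure noise. Under $Q_f$ the conditional regression coefficient at time $i$ is $f_i/(1+\|f_i\|^2)$, which may change at every step. The next theorem shows that models with a constant coefficient can imitate $Q_f$.

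\begin{theorem}[Imitation]\label{t:imit}
For every $\varepsilon\in(0,1/4)$ there is $c>0$, depending only on $\varepsilon$, with the following property. Let $1\le k\le n\le cp$, and let the numbers $\nu>0$ and $\phi_i\ge0$ satisfy
\[
\nu\le c\min\Big\{1,\frac{k\log(p/n)}n\Big\},\qquad\max_i\phi_i^2\le c\nu,\qquad\sum_{i=1}^n\phi_i^2\le n\nu^2 .
\]
Suppose that $\|f_i\|\le\phi_i$ and that $f_i$ vanishes on the first $\lfloor p/2\rfloor$ coordinates. Then there are a prior $\pi$ on $\{\beta:\|\beta\|_0=k,\ \|\beta\|^2=\nu\}$ and laws $P_\beta$ of the data such that
\[
\TV\Big(\int P_\beta\,\pi(d\beta),\ Q_f\Big)\le\varepsilon .
\]
Under $P_\beta$ we have $y_i=x_i^\top\beta+\epsilon_i$ for all $i$. For a suitable filtration, $x_i\mid\F_{i-1}\sim N(0,\Sigma_i)$ with $\|\Sigma_i-I\|\le\varepsilon$, and $\epsilon_i\sim N(0,\sigma_i^2)$ is independent of $x_i$ and $\F_{i-1}$ jointly. The variance $\sigma_i^2\in[1-\varepsilon,1]$ depends only on $\nu$ and $\phi_i$.
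\end{theorem}

The laws $P_\beta$ satisfy Assumption~\ref{a:fb}, and their errors are i.i.d.\ when $\phi_i$ is constant. The theorem has two distinct uses. With $f=0$, it says that feedback can hide a $k$-sparse signal of squared norm of order $k\log(p/n)/n$, even when $k\gg\sqrt p$. With general $f$, it says that the null hypothesis reaches laws whose divergence from pure noise, $\KL(Q_f\|Q_0)=\frac12\sum_i\E\|f_i\|^2$, is of order $n\nu^2$. This is the origin of $L$.

\begin{theorem}\label{t:main}
The detection boundary under feedback satisfies
\[
\kappa_*^2(\D,\D)\asymp\min\Big\{1,\ \frac{s\log p}\Delta+\Big(\frac{k\log p}\Delta\Big)^2\Big\}.
\]
The lower bound already holds for conditionally Gaussian covariates with $\|\Sigma_i-I\|\le1/4$ and independent Gaussian errors.
\end{theorem}

\section{An adaptive testing procedure}\label{sec:adapt}

An analyst who cannot rule out feedback would still like to have the best possible power when the data happen to be independent. This section finds that power. Assume that $\Delta\ge\zeta n$ for a constant $\zeta>0$.

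Cut the sample into consecutive blocks $\B_l=((l-1)m,lm]$. For every pair $l<l'$, compute the pilot on $\B_l$, put $g=g_{\B_{l'}}$ and $g'=g_{\B_{l'+1}}$, and let $\widehat\Sigma'$ be the average of $x_ix_i^\top$ over $\B_{l'+1}$. Let $v_j=\soft_j(g)$, where $\soft_j$ soft-thresholds each entry at $\tau_j=C_\tau\sqrt{j/n}$. With large constants $C_\tau$ and $C_5$, we add one rejection rule to the balanced CUSUM test.
\begin{itemize}
\item[(T4)] $v_j^\top g'>C_5\big(\rho\|\widehat\Sigma'v_j\|_{(3k)}+\sqrt{(j+1)/n}\,\|v_j\|\big)$ for some integer $0\le j\le\log p$.
\end{itemize}
The first term on the right is an observable bound on the bias that feedback could have produced.

\begin{theorem}\label{t:adapt}
If $\Delta\ge\zeta n$, then
\begin{align}
\kappa_*^2(\G,\G)&\asymp\min\Big\{1,\ \frac sn\log\Big(1+\frac{\sqrt p}s\Big)\Big\},\label{e:gg}\\
\kappa_*^2(\D,\G)&\asymp\min\Big\{1,\ \frac Ln+\frac sn\log\Big(1+\frac{\sqrt{pL}}s\Big)\Big\}.\label{e:dg}
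\end{align}
The test based on (T1)--(T4) has level $\alpha$ over $\D$. It attains \eqref{e:dg} and the rate of Theorem~\ref{t:main} simultaneously, for every $s$.
\end{theorem}

If $k\log p\lesssim\sqrt n$, then $L\asymp1$ and validity under feedback costs only a constant factor on independent data. If $L\to\infty$ and $p=o(n^2)$, the cost against dense changes diverges. Thus the square-root sparsity condition, which \citet{zhao} use to control a remainder term, marks a real transition. In their setting $k=s$, both $\kappa_*^2(\D,\G)$ and $\kappa_*^2(\D,\D)$ have order $s\log p/n$ for all $s\le cn/\log p$. For instance, if $p=n^{3/2}$ and $k=s=n^{0.9}$, they have order $n^{-0.1}\log n$, whereas \eqref{e:gg} has order $n^{-1/4}$.

\medskip
\noindent{\bf Remark 2.} The loss of the $\sqrt p$ regime is due to dependence and cannot be explained by covariate drift alone. Suppose that the observations are independent, with nonrandom $\Sigma_i$ satisfying $\|\Sigma_i-I\|\le1/4$. Given a pilot with bounded error $u$ on the two blocks, $g^\top g'$ has mean between $\frac7{16}\|u\|^2$ and $\frac{25}{16}\|u\|^2$, and standard deviation $O(\sqrt p/n+\|u\|/\sqrt n)$. Together with (T3), it detects every jump with $\kappa^2\ge C(k\log p+\sqrt p)/n$. When the $\Sigma_i$ obey the same bound but depend on the past, Theorem~\ref{t:main} shows that jumps of a small constant size are undetectable once $s\log p\ge n$.

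\section{Change point localization}\label{sec:loc}

Put $\widehat\eta_0=0$, and let $\widehat\eta_j$ be the first alarm time of the monitor started at $\widehat\eta_{j-1}$. Stop when there is no alarm, and let $\widehat K$ be the number of alarms.

\begin{theorem}\label{t:loc}
{\bf a.} Suppose that Assumption~\ref{a:fb} holds and that all $\beta_i$ are $2k$-sparse. Let the change points be $\eta_1<\dots<\eta_K$, with all $K+1$ segments of length at least $\Delta$. Let the $j$-th jump have size $\kappa_j$ and sparsity $s_j$. There is a constant $C_3$ such that, if
\[
d_j:=\Big\lceil\frac{C_3(s_j\log p+L)}{\kappa_j^2\wedge1}\Big\rceil\le m\quad\text{for all }j,
\]
then with probability at least $1-1/p$ we have $\widehat K=K$ and $|\widehat\eta_j-\eta_j|\le d_j$ for all $j$.

{\bf b.} Suppose that $\zeta n\le\Delta\le n/3$, $k\log p\ge\sqrt n$ and $\rho^2\le\kappa\le c\rho$. For every estimator $\widehat\eta$ there is a model satisfying Assumption~\ref{a:fb}, with $2k$-sparse coefficients and a single $1$-sparse jump of size $\kappa$ at some $\eta\in[\Delta,n-\Delta]$, such that $\p(|\widehat\eta-\eta|\ge cL/\kappa^2)\ge1/3$.
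\end{theorem}

Where both parts apply and $s_j\log p\lesssim L$, the minimax localization error has order $L/\kappa^2$. For comparison, with i.i.d.\ Gaussian data and bounded coefficient norms, a $1$-sparse jump can be localized to within $O(\log p/\kappa^2)$ \citep{choli}.

\section{Conclusion}\label{sec:con}

We have found the change-point detection boundary for sparse regression with feedback when $p\ge n^{1+\gamma}$, and the cost of guarding against feedback that is not there. The results concern rates. The thresholds depend on $B$ and are not calibrated for practice. Rule (T1) takes time exponential in $k$, although it can be dropped for testing when $s\ge k$ and the other rules run in polynomial time. We do not know whether the boundary for $s\ll k$ can always be reached in polynomial time. The exact localization rate outside the range of Theorem~\ref{t:loc} is also open.

\appendix
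\section*{Appendix}

\section{Guarantees for the balanced CUSUM}

Assumption~\ref{a:fb} and Jensen's inequality give $B^{-1}I\preceq\Sigma_i\preceq BI$. Let each of $U_i,U_i'$ be either $\epsilon_i$ or $a_i^\top x_i$ for some $\F_{i-1}$-measurable $a_i$ with $\|a_i\|\le1$. Then $U_iU_i'$ has a bounded conditional sub-exponential norm. Bernstein's inequality for martingales gives, for every interval $\I$ of length $d$ and every $z>0$,
\begin{equation}\label{e:bern}
\p\Big(\Big|\frac1d\sum_{i\in\I}\{U_iU_i'-\E(U_iU_i'\mid\F_{i-1})\}\Big|>C\Big(\sqrt{\frac zd}+\frac zd\Big)\Big)\le2e^{-z}.
\end{equation}
Since $n\le p$, a union bound over starting times and intervals adds only $C\log p$ to $z$.

\begin{proof}[Proof of Lemma~\ref{l:lasso}]
Let $\I=(t_0,t_0+m]$, $\widehat\Sigma=m^{-1}\sum_\I x_ix_i^\top$, $M=\widehat\Sigma-\Sigma_\I$ and $\lambda=C_\lambda\sqrt{\log p/m}$. Apply \eqref{e:bern} to the coordinates and to a $1/4$-net of the $2k$-sparse unit vectors, of size at most $(9p)^{2k}$. With the stated probability, $\|m^{-1}\sum_\I x_i\epsilon_i\|_\infty\le\lambda/4$, and $|v^\top Mv|\le t:=C\rho$ for all $2k$-sparse unit $v$. By Lemma~12 in the supplement of \citet{lw}, the latter bound implies $|v^\top Mv|\le27t(\|v\|^2+\|v\|_1^2/k)$ for all $v$.

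Let $v$ be the error of the Lasso and $S$ the support of $\beta$. Comparing the objective at the minimizer and at $\beta$ gives $v^\top\widehat\Sigma v+\frac\lambda2\|v_{S^c}\|_1\le\frac{3\lambda}2\|v_S\|_1$. Hence $\|v\|_1^2\le32k\|v\|^2$. For large $C_0$ it follows that $\|v\|^2/(2B)\le v^\top\widehat\Sigma v\le\frac{3\lambda}2\sqrt{2k}\|v\|$, so $\|v\|\le C\rho$. Passing to the nearest $2k$-sparse vector at most doubles the error.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bal}]
Let $\I=(t,t+d]$ and $\Phi_i=\sum_{a\in\N_{4k}}\exp(\tau a^\top R_i)$. The increment $a^\top(\omega_ix_i-v)$ has a bounded conditional sub-exponential norm, and $\tau\le C_1^{-1/2}$ is small. Expanding the exponential to second order gives
\[
\E(\Phi_i\mid\F_{i-1})\le(1+C\tau^2)\Phi_{i-1}+\tau\Lambda_i^\top\E(\omega_ix_i-v\mid\F_{i-1}).
\]
By \eqref{e:bal}, the last term equals $-\tau(B\Lambda_i^\top\Sigma_i\Lambda_i/\|\Lambda_i\|+\Lambda_i^\top v)$. It is nonpositive because $B\Sigma_i\succeq I$ and $\|v\|=1$. Therefore $\E\Phi_{t+d}\le(5p)^{4k}e^{Cd\tau^2}\le e^{Ck\log p}$.

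By \eqref{e:net}, $\Phi_{t+d}\ge\exp(\tau\|R_{t+d}\|_{(4k)}/2)$. Markov's inequality and a union bound over the at most $e^{Ck\log p}$ pairs $(\I,v)$ give $\|R_{t+d}\|_{(4k)}\le C\sqrt{dk\log p}$ for all of them, with probability at least $1-p^{-2}/2$. Now
\[
\widehat\theta_\I(v)-v^\top u=\frac{R_{t+d}^\top u}d+\frac1d\sum_{i\in\I}\omega_i\epsilon_i .
\]
The first term is at most $C\|u\|\sqrt{k\log p/d}$ in absolute value. The summands of the second have conditional mean zero. Bound it by \eqref{e:bern} with $z=Cr\log p$, and take a union bound over $\I$, $r$ and $v\in\N_r$.
\end{proof}

\begin{proposition}\label{p:mon}
Under Assumption~\ref{a:fb}, with probability at least $1-1/p$, the following hold for the monitors started at all $t_0$.

{\bf a.} If $\beta_i$ is constant and $2k$-sparse on $(t_0,t]$, there is no alarm up to time $t$.

In {\bf b} and {\bf c}, let $\beta_i=\beta^-$ on $(t_0,\eta]$ and $\beta_i=\beta^+$ on $(\eta,\eta+m]$, where $\eta-t_0\ge3m$. Let $\delta=\beta^+-\beta^-$ be $s$-sparse with norm $\kappa$.

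{\bf b.} If $\|\beta^\pm\|_0\le2k$ and $d:=\lceil C_3(s\log p+L)/(\kappa^2\wedge1)\rceil\le m$, there is an alarm by time $\eta+d$.

{\bf c.} If $\|\beta^\pm\|_0\le k+s$ and $\kappa^2\ge C_3\min\{1,(k+s)\log p/\Delta\}$, there is an alarm by time $\eta+m$.
\end{proposition}

\begin{proof}
Consider an interval $\J\subset(t_0+m,n]$ of length $d\ge\log p$ on which $\beta_i-\widehat\beta=u$. The vector $u$ is determined before $\J$ begins. By \eqref{e:bern}, with probability at least $1-p^{-2}$, for all such $t_0$ and $\J$,
\begin{align}
|a^\top(g_\J-\Sigma_\J u)|&\le C(1+\|u\|)\sqrt{\log p/d},\label{e:g}\\
\Big|\frac1d\sum_{i\in\J}\widehat\epsilon_i^{\,2}-u^\top\Sigma_\J u\Big|&\le B+C(1+\|u\|)^2\sqrt{\log p/d}.\label{e:rss}
\end{align}
Here $a$ ranges over the $\mathbf e_j$, the direction of $u$, and the directions of the at most $n$ jumps. We work on this event and on those of Lemmas~\ref{l:lasso} and~\ref{l:bal}. The constants are chosen large in the order $C_1,C_2,C_4,C_3,C_0$.

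{\bf Step 1.} In {\bf a}, $u$ is $4k$-sparse and $\|u\|\le C\rho\le1$. Since $\rho^2k\log p\le L$, Lemma~\ref{l:bal} rules out (T1). By \eqref{e:g}, $\|g_\J\|_{(r)}\le B\|u\|+C\sqrt{r\log p/d}$, which rules out (T2). Finally, \eqref{e:rss} rules out (T3).

{\bf Step 2.} In {\bf b}, put $u^\pm=\beta^\pm-\widehat\beta$, so that $\|u^-\|\le C\rho$ and $u^+=u^-+\delta$. Take $\I=(\eta-d,\eta]$ and $\J=(\eta,\eta+d]$, and note that $\sqrt{(s\log p+L)/d}\le(\kappa\wedge1)/\sqrt{C_3}$. If $\kappa\ge C_4\rho$, then \eqref{e:g} gives
\[
\|g_\J\|_{(s)}\ge\delta^\top g_\J/\kappa\ge\kappa/B-C\rho-C\kappa/\sqrt{C_3},
\]
and (T2) holds with $r=s$. If $\kappa<C_4\rho$, then $d\ge C_3L/\kappa^2\ge C_3C_4^{-2}k\log p$. With $r=s\wedge4k$, choose $v\in\N_r$ such that $v^\top\delta\ge\kappa/2$. Lemma~\ref{l:bal} gives
\[
\widehat\theta_\J(v)-\widehat\theta_\I(v)\ge\kappa/2-C\kappa\sqrt{k\log p/d}-C\sqrt{(s\log p+L)/d}\ge\kappa/4,
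\]
and (T1) holds.

{\bf Step 3.} In {\bf c}, let $u$ be the longer of $u^\pm=\beta^\pm-\widehat\beta$. It is $(3k+s)$-sparse and $\|u\|\ge\kappa/2$. Let $\J$ be the corresponding one of $(\eta-m,\eta]$ and $(\eta,\eta+m]$. Recall that $\log p/m\le16/C_0$. If $\|u\|^2\ge C_3/4$, then (T3) holds by \eqref{e:rss}. Otherwise $\kappa^2\ge C_3(k+s)\log p/\Delta$. Then \eqref{e:g} gives $\|g_\J\|_{(3k+s)}\ge\|u\|/(2B)-C\sqrt{\log p/m}$, and (T2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The level follows from Proposition~\ref{p:mon}{\bf a}. For the power, take $t_0=\eta-\Delta$. If $s\ge k$, use part {\bf c}. If $s<k$, then $\beta^\pm$ are $2k$-sparse and $s\log p+L\le3\Delta/C_0$. Together with the condition on $\kappa$, this gives $d\le m$, so part {\bf b} applies.
\end{proof}

\section{Lower bounds for the detection boundary}

\subsection{Two lemmas}

\begin{lemma}\label{l:chain}
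Let $P$ and $Q$ be laws of a sequence of length $n$, with conditional laws $P_i$ and $Q_i$ of the $i$-th term given the earlier ones. Let $A_1\supset\dots\supset A_n$ be events, with $A_i$ determined by the first $i-1$ terms. Then
\[
\TV(P,Q)\le P(A_n^c)+\Big(\frac12\sum_{i=1}^n\E_P[1_{A_i}\KL(P_i\|Q_i)]\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The law that uses $P_i$ on $A_i$ and $Q_i$ off $A_i$ agrees with $P$ on each $A_i$ up to time $i$. So it is within $P(A_n^c)$ of $P$. Compare it with $Q$ by the chain rule and Pinsker's inequality.
\end{proof}

For $k\le\lfloor p/2\rfloor$, let $N=\lfloor\lfloor p/2\rfloor/k\rfloor$ and $q=kN$, so that $p/6\le q\le p/2$. Split $q$ given coordinates into $k$ groups of size $N$. The prior $\pi^{k,b}$ selects one coordinate uniformly in each group and sets it to $\pm b$ with a random sign, independently across groups. All other coordinates are zero. For $W\in\mathbb R^q$, let $\pi_W(d\beta)\propto e^{W^\top\beta}\pi^{k,b}(d\beta)$, with mean $\mu$ and covariance $\Gamma$. Put
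\[
V(W)=\frac1q\sum_{j=1}^q\{\cosh(2bW_j)-1\}.
\]

\begin{lemma}\label{l:post}
{\bf a.} $\|\mu\|^2\le k^2b^2V(W)/(2q)$, $\ \|\Gamma\|\le b^2$, and $\|\Gamma\|_F^2\le k^2b^4\{1+V(W)\}/q$.

{\bf b.} Let $\beta\sim\pi_W$, $z\sim N(0,\lambda^2)$ and $G\sim N(0,I)$ be independent, with $\lambda^2b^2\le1/16$. Put $\xi=G+z(\beta-\mu)$, and let $W'=W+z(\xi+z\mu)$ on the $q$ coordinates. Then the law of $\beta$ given $(z,\xi)$ is $\pi_{W'}$, and
\[
\E\{1+V(W')\}\le e^{8\lambda^2b^2}\{1+V(W)\},\qquad
\KL\big(\mathrm{law}(z,\xi)\,\|\,N(0,\lambda^2)\otimes N(0,I)\big)\le9\lambda^4\|\Gamma\|_F^2 .
\]
\end{lemma}

\begin{proof}
{\bf a.} The groups remain independent under $\pi_W$. Let $Z\ge N$ be the sum of $\cosh(bW_l)$ over the group of $j$. Then $\mu_j=b\sinh(bW_j)/Z$. The matrix $\Gamma$ is block diagonal and is dominated by the diagonal matrix with entries $\E\beta_j^2=b^2\cosh(bW_j)/Z\le b^2$. The claims follow from $2\sinh^2t=\cosh2t-1$, $2\cosh^2t=\cosh2t+1$ and $q/N^2=k^2/q$.

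{\bf b.} We have $\xi+z\mu=G+z\beta$, and $\|\beta\|$ is constant. Bayes' formula gives the posterior. Averaging over $G$,
\[
\E_G\cosh(2bW_j')=e^{2b^2z^2}\cosh(2bW_j+2bz^2\beta_j)\le e^{4b^2z^2}\cosh(2bW_j).
\]
Since $\E e^{4b^2z^2}=(1-8\lambda^2b^2)^{-1/2}\le e^{8\lambda^2b^2}$, the first bound follows.

Given $z$, the groups of $\xi$ are independent. Let $u,u'$ be independent copies of $\beta-\mu$ restricted to one group, and let $\Gamma_0$ be their covariance. Then $u^\top u'$ has mean zero, variance $\|\Gamma_0\|_F^2$, and absolute value at most $4b^2$. The $\chi^2$-divergence of this group of $\xi$ from the standard normal law is
\[
\E e^{z^2u^\top u'}-1\le\tfrac12z^4e^{4b^2z^2}\|\Gamma_0\|_F^2 .
\]
Bound $\KL$ by $\chi^2$, sum over the groups, and use $\E z^4e^{4b^2z^2}=3\lambda^4(1-8\lambda^2b^2)^{-5/2}\le17\lambda^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:imit}}

Here $C$ and $O(\cdot)$ involve only absolute constants. We first choose $c_1$ small in terms of $\varepsilon$, and then $c\le c_1$ small in terms of $c_1$. Let $b^2=\nu/k$, and let $\pi=\pi^{k,b}$ on the first $q$ coordinates. Note that $q\ge n$.

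We add an auxiliary $(p+1)$-th covariate with coefficient zero, and give $f_i$ a $(p+1)$-th entry that depends on the enlarged past. Deleting this covariate returns the original $Q_f$ and cannot increase total variation. So we work with the enlarged data, and let $\F_i$ be their natural filtration.

{\bf Step 1: an auxiliary model.} Let $w=w_i$ be the larger root of $(1+\phi_i^2)w^2-w+\nu=0$. For small $c$ it lies in $[1-\varepsilon,1]$, and it will be the error variance $\sigma_i^2$. We define a state $W_i\in\mathbb R^q$ recursively, starting from $W_0=0$. Put $V_i=V(W_i)$ and
\[
A_i=\{V_j\le c_1q/n\text{ for all }j<i\}.
\]
Fix $i$, suppose that $A_i$ holds, and let $\mu,\Gamma$ be the moments of $\pi_{W_{i-1}}$. Lemma~\ref{l:post}{\bf a} gives
\begin{equation}\label{e:mu}
\|\mu\|^2\le\frac{c_1k\nu}{2n},\qquad\text{so that}\qquad\bar\nu:=\nu-\|\mu\|^2\ge\nu/2 .
\end{equation}
Choose the auxiliary entry of $f=f_i$ nonnegative and such that $\|f\|^2=\phi_i^2+\|\mu\|^2/w^2$. Then $f$ is orthogonal to $\beta$ and $\mu$, and
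\begin{equation}\label{e:root}
w(1-w)=\bar\nu+w^2\|f\|^2 .
\end{equation}
Define
\[
a=\frac{1-w}{\bar\nu},\qquad\theta=\frac{wf-\mu}{\bar\nu},\qquad\lambda=\lambda_i=(a^2+\|\theta\|^2)^{1/2}.
\]
Dividing \eqref{e:root} by $\bar\nu$ gives
\begin{equation}\label{e:key}
aw=1+w\theta^\top f .
\end{equation}
We have $0<a=(\nu+w^2\phi_i^2)/(w\bar\nu)\le3$ and $\|\theta\|^2\le4(\phi_i^2+2\|\mu\|^2)/\nu^2$. By \eqref{e:mu} and $k\le n$,
\begin{equation}\label{e:lam}
\lambda^2b^2\le b^2(9+4\phi_i^2/\nu^2)+4c_1/n,\qquad\lambda^2b^2\le\lambda^2\nu\le17c_1 .
\end{equation}

Write an observation as a vector $(y,x)$. Let $T$ be the rotation in the plane spanned by $(1,0)$ and $(0,\theta)$ that sends $(1,0)$ to $(a,\theta)/\lambda$, with $T=I$ if $\theta=0$. Let $F(y,x)=(y,x+yf)$. Given $\beta$, put $u=\beta-\mu$, draw $z\sim N(0,\lambda^2)$ and $G\sim N(0,I)$ independently, and set
\[
\xi=G+zu,\qquad(y_i,x_i)=FT(z/\lambda,\xi),\qquad W_i=W_{i-1}+z(\xi+z\mu),
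\]
where the last equation is restricted to the first $q$ coordinates. Off $A_i$, draw $x_i\sim N(0,I)$ and $y_i\mid x_i\sim N(x_i^\top\beta,w)$, keep $W_i=W_{i-1}$, and let the auxiliary entry of $f_i$ be zero. Call the resulting law $P_\beta'$, and put $P'=\int P_\beta'\,\pi(d\beta)$.

The map $FT$ is invertible and depends only on past data. Hence $W_i$ is a function of the first $i$ observations that does not involve $\beta$. By Lemma~\ref{l:post}{\bf b} and induction, on $A_i$ the posterior of $\beta$ given the first $i-1$ observations is $\pi_{W_{i-1}}$.

{\bf Step 2: $P'$ is close to $Q_f$.} By Lemma~\ref{l:post}{\bf b}, the process $(1+V_i)\exp(-8b^2\sum_{j\le i}\lambda_j^21_{A_j})$ is a supermartingale under $P'$. By \eqref{e:lam}, $b^2\sum_j\lambda_j^21_{A_j}\le13nb^2+4c_1$. Since $nb^2\le c\log(p/n)$, we obtain $\E V_n\le2\sqrt{p/n}$. The state is frozen once $V_j$ exceeds $c_1q/n$, so Markov's inequality gives
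\[
P'(A_n^c)\le\frac{2n}{c_1q}\sqrt{p/n}\le\frac{12\sqrt c}{c_1}.
\]
If $(z/\lambda,\xi)$ were standard normal, then $FT(z/\lambda,\xi)$ would have exactly the conditional law prescribed by $Q_f$. By Lemma~\ref{l:post} and \eqref{e:lam}, the divergence between the $i$-th conditional laws of $P'$ and $Q_f$ on $A_i$ is therefore at most
\[
9\lambda^4\nu^2\,\frac{1+c_1q/n}q\le\frac{Cc_1^2}n .
\]
Lemma~\ref{l:chain} gives $\TV(P',Q_f)\le12\sqrt c/c_1+Cc_1$.

{\bf Step 3: $P_\beta'$ is nearly a regression with coefficient $\beta$.} Condition on $\beta$ and on a past in $A_i$. The vector $Z=(Z_0,Z_1)=T(z/\lambda,G)$ is standard normal, and $z=aZ_0+\theta^\top Z_1$. Moreover,
\begin{equation}\label{e:rep}
(y_i,x_i)=F\{Z+zT(0,u)\}.
\end{equation}
Since $\lambda\|u\|\le2\lambda\sqrt\nu\le C\sqrt{c_1}$ and $\|f\|\le\sqrt{c_1}$, this is a centered Gaussian vector whose covariance is within $C\sqrt{c_1}$ of the identity. Put
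\[
\chi=\theta^\top u=-\mu^\top u/\bar\nu .
\]
Then $|\chi|\le C\sqrt{c_1}$. Expanding $\|u+\mu\|^2=\nu$ gives $\|u\|^2=\bar\nu(1+2\chi)$ and $u^\top\beta=\bar\nu(1+\chi)$. We claim that $\epsilon=y_i-x_i^\top\beta$ satisfies
\begin{equation}\label{e:claim}
\|\E(x_i\epsilon)\|\le C|\chi|,\qquad|\E\epsilon^2-w|\le C|\chi| .
\end{equation}

If $\theta\neq0$, the angle $\varphi<\pi/2$ of $T$ has $\sin\varphi=\|\theta\|/\lambda$, and the projection of $(0,u)$ on the plane of rotation has length $|\chi|/\|\theta\|$. Since $2\sin(\varphi/2)\le\sqrt2\sin\varphi$, we get $\|T(0,u)-(0,u)\|\le\sqrt2|\chi|/\lambda$. This also holds if $\theta=0$. So replacing $T(0,u)$ by $(0,u)$ in \eqref{e:rep} changes the linear map $Z\mapsto(y_i,x_i)$ by $O(|\chi|)$ in operator norm. It suffices to prove \eqref{e:claim} after this replacement.

We then have $y_i=Z_0$ and $x_i=Z_1+Z_0f+zu$. Using $1-a\bar\nu=w$ and $\beta+\bar\nu\theta=u+wf$,
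\[
\epsilon=Z_0-\beta^\top Z_1-\bar\nu(1+\chi)z=\epsilon^0-\bar\nu\chi z,\qquad\epsilon^0:=wZ_0-(u+wf)^\top Z_1 .
\]
The term $\bar\nu\chi z$ has standard deviation at most $|\chi|$. For the main term, \eqref{e:key} and \eqref{e:root} give
\begin{align*}
\E(x_i\epsilon^0)&=w(f+au)-(I+u\theta^\top)(u+wf)=(aw-1-\chi-w\theta^\top f)u=-\chi u,\\
\E(\epsilon^0)^2&=w^2+\|u\|^2+w^2\|f\|^2=w+2\bar\nu\chi .
\end{align*}
This proves \eqref{e:claim}.

{\bf Step 4: the exact null model.} Define $P_\beta$ as follows. Given the past, draw $x_i$ from its conditional law under $P_\beta'$, and put $y_i=x_i^\top\beta+\epsilon_i$ with a fresh $\epsilon_i\sim N(0,w_i)$. The state remains the same function of the data. By Step~3, $P_\beta$ has the properties stated in the theorem.

The $i$-th conditional laws of $P_\beta'$ and $P_\beta$ agree off $A_i$. On $A_i$ they are Gaussian with the same $x_i$-marginal, and their divergence is at most $C\chi^2$ by \eqref{e:claim}. Averaging over the posterior of $\beta$ and using Lemma~\ref{l:post}{\bf a} and \eqref{e:mu},
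\[
\E(\chi^2\mid\text{past})=\frac{\mu^\top\Gamma\mu}{\bar\nu^2}\le\frac{4b^2\|\mu\|^2}{\nu^2}\le\frac{2c_1}n .
\]
The chain rule gives $\int\KL(P_\beta'\|P_\beta)\,\pi(d\beta)\le Cc_1$. By convexity, Pinsker's inequality and Step~2,
\[
\TV\Big(\int P_\beta\,\pi(d\beta),Q_f\Big)\le C\sqrt{c_1}+12\sqrt c/c_1\le\varepsilon .
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{t:main}}

The upper bound is Theorem~\ref{t:upper}. From now on let $\varepsilon=(1-2\alpha)/4$. If a mixture of null laws is within total variation $3\varepsilon$ of a mixture of alternatives, no test has both errors at most $\alpha$.

For a sample of size $n'$, let $D_i=-1$ for $i\le n'/2$ and $D_i=1$ otherwise. For a fixed vector $h$ with $\|h\|\le1/4$, write $Q^h$ for $Q_f$ with $f_i=D_ih$. Under $Q^h$ the covariates are i.i.d.\ $N(0,I+hh^\top)$, the coefficient is $D_ih/(1+\|h\|^2)$, and the errors are i.i.d.\ $N(0,1/(1+\|h\|^2))$ and independent of the covariates. So $Q^h$ is a model in $\G$ with one jump of size at least $\|h\|$.

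We apply Theorem~\ref{t:imit} to the first $n'=2\Delta$ observations, and let the remaining ones be independent pure noise under both hypotheses. Assumption~\ref{a:dim} ensures that $p/n'$ is large and that $\log(p/n')\asymp\log p$.

{\bf Step 1.} Take sparsity $s\wedge n'$, $f=0$, $\phi_i=0$ and $\nu\asymp\min\{1,s\log p/\Delta\}$. The map $y_i\mapsto D_iy_i$ preserves the null law $Q_0$. It turns $P_\beta$ into an alternative with coefficients $D_i\beta$, whose jump is $s$-sparse and has size $2\sqrt\nu$. Hence $\kappa_*^2(\D,\D)\gtrsim\min\{1,s\log p/\Delta\}$.

{\bf Step 2.} Take sparsity $k$, $\phi_i=\nu\asymp\rho^2$, and the target $Q^h$ with $h=\nu\mathbf e_p$. Put $\delta=h/(1+\nu^2)$. The map $y_i\mapsto y_i-D_ix_i^\top\delta$ turns $Q^h$ into a null law with coefficient zero. It turns $P_\beta$ into an alternative with $(k+1)$-sparse coefficients $\beta-D_i\delta$ and a $1$-sparse jump of size at least $\nu$. Hence $\kappa_*^2(\D,\D)\gtrsim\rho^4$.\qed

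\section{Proofs in Section~\ref{sec:adapt}}

\subsection{Lower bounds in Theorem~\ref{t:adapt}}

We use the notation $D_i$ and $Q^h$ with $n'=n$.

\begin{lemma}\label{l:mix}
Let $0<\phi\le1$. There is a prior on $s$-sparse vectors $h$ with
\[
c\min\Big\{1,\frac sn\log\Big(1+\frac{\phi\sqrt{np}}s\Big)\Big\}\le\|h\|^2\le\frac1{16}
\]
such that the mixture of the $Q^h$ is within total variation $2\varepsilon$ of some $Q_f$, where $\|f_i\|\le\varepsilon\phi$ and $f_i$ vanishes on the first $\lfloor p/2\rfloor$ coordinates.
\end{lemma}

\begin{proof}
We may assume that $s\le\lfloor p/2\rfloor$, at the cost of a factor $3$ in $c$. Take $h\sim\pi^{s,b}$ on the last $q$ coordinates, where
\[
8nb^2=t:=\min\big\{n/(2s),\ \log(1+\varepsilon^2\phi\sqrt{np}/s)\big\}.
\]
Then $\|h\|^2=sb^2$ lies in the stated range. Lemma~\ref{l:post}{\bf b} applies at each step with $z=D_iy_i$, $\lambda=1$ and $\xi=x_i-z\mu$. Define $W_i$ and $V_i$ accordingly, and let $A_i=\{V_j\le(e^t-1)/\varepsilon\text{ for all }j<i\}$. The process $1+V_i$, stopped when this bound first fails, has expectation at most $e^t$. So $A_n^c$ has probability at most $\varepsilon$.

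On $A_i$, Lemma~\ref{l:post}{\bf a}, $q\ge p/6$ and $te^{t/2}\le e^t-1$ give
\[
\max\{\|\mu\|^2,\ 9n\|\Gamma\|_F^2\}\le\frac{s^2(e^t-1)^2}{\varepsilon np}\le\varepsilon^3\phi^2 .
\]
Take $f_i=D_i\mu1_{A_i}$. The claim follows from Lemmas~\ref{l:post}{\bf b} and~\ref{l:chain}.
\end{proof}

First use Lemma~\ref{l:mix} with $\phi=n^{-1/2}$. Then $\KL(Q_f\|Q_0)\le\varepsilon^2/2$, so the mixture is within $3\varepsilon$ of $Q_0$, a null law in $\G$. This is the lower bound in \eqref{e:gg}, and it also applies to $\kappa_*(\D,\G)$.

Next use Lemma~\ref{l:mix} with $\phi=\nu\asymp\rho^2$, and apply Theorem~\ref{t:imit} with $\phi_i=\nu$ to the resulting $Q_f$. This gives the same bound for $\kappa_*^2(\D,\G)$ with $\sqrt p$ replaced by $\rho^2\sqrt{np}$. Finally, Theorem~\ref{t:imit} applied to $Q^{\nu\mathbf e_p}$ gives $\kappa_*^2(\D,\G)\gtrsim\rho^4$. Since $L\asymp\max\{1,n\rho^4\}$ and $s\log(1+\sqrt p/s)\ge\log2$, the three bounds together give the lower bound in \eqref{e:dg}. All laws used here have i.i.d.\ Gaussian errors.

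\subsection{Upper bounds in Theorem~\ref{t:adapt}}

Here \emph{with high probability} means outside an event whose probability can be made smaller than any prescribed number by enlarging the constants. The number of blocks is at most $16/\zeta$, so union bounds over blocks are harmless.

\begin{lemma}\label{l:soft}
Let $g=\Sigma u+e+\xi$, where $B^{-1}I\preceq\Sigma\preceq BI$, $u$ is a fixed $r$-sparse vector, $\|e\|\le C/\sqrt n$, and $\xi$ is centered Gaussian with covariance at most $(C/n)I$. Suppose that $n\|u\|^2\ge C'(1+rj)$ for a large constant $C'$. Then, with high probability, $v=\soft_j(g)$ satisfies
\[
v^\top\Sigma u\ge c\|u\|^2,\qquad\|v\|\lesssim\|u\|+e^{-2j}\sqrt{p/n},\qquad\|\Sigma v\|_{(3k)}\lesssim\|u\|+\rho .
\]
\end{lemma}

\begin{proof}
Put $\mu=\Sigma u$, $v^0=\soft_j(\xi)$ and $v^1=\soft_j(\mu+\xi)-v^0$. Then $\|v-v^0-v^1\|\le\|e\|$.

For large $C_\tau$, the Gaussian tail bound gives $\E\|v^0\|^2\le Cpe^{-4j}/n$. For a unit vector $a$, the function $\xi\mapsto a^\top v^0$ is odd and $1$-Lipschitz. By Gaussian concentration, $a^\top v^0$ is centered and sub-Gaussian with variance proxy $C/n$. Hence, with high probability, $|\mu^\top v^0|\le C\|u\|/\sqrt n$ and $\|\Sigma v^0\|_\infty\le C\sqrt{\log p/n}$.

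Each $v_l^1$ lies between $0$ and $\mu_l$, and $|v_l^1-\mu_l|\le2\tau_j$. Let $S$ be the support of $u$. Then $\|v^1\|\le B\|u\|$ and $\mu^\top v^1\ge\|\mu_S\|(\|\mu_S\|-2\tau_j\sqrt r)$. Finally, $\|\mu_S\|\ge u^\top\Sigma u/\|u\|\ge\|u\|/B$. The three claims follow.
\end{proof}

{\bf Step 1: level of (T4) over $\D$.} Under $H_0$, the vector $u=\beta_1-\widehat\beta$ is $3k$-sparse, and $\|u\|\le C\rho$ by Lemma~\ref{l:lasso}. We have
\[
v_j^\top g'=u^\top\widehat\Sigma'v_j+\frac1m\sum_{i\in\B_{l'+1}}v_j^\top x_i\epsilon_i .
\]
The first term is at most $C\rho\|\widehat\Sigma'v_j\|_{(3k)}$. The vector $v_j$ is determined before $\B_{l'+1}$ begins. By \eqref{e:bern} with $z=C(j+1)$, the second term is at most $C\sqrt{(j+1)/n}\,\|v_j\|$ for all $j$, with high probability.

{\bf Step 2: power over $\G$.} If $s\le k\log p$, then $\sqrt{pL}/s\ge\sqrt{p/n}$, so Theorem~\ref{t:upper} already gives \eqref{e:dg}. It also covers the case where the minimum in \eqref{e:dg} equals $1$. Suppose that we are in neither case.

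Compute the pilot on the first block inside $(\eta-\Delta,\eta]$, and put $u^\pm=\beta^\pm-\widehat\beta$. By Step~3 of the proof of Proposition~\ref{p:mon}, (T3) rejects if either $\|u^\pm\|$ exceeds a constant. So condition on a pilot with $\|u^\pm\|\le C$. Let $u$ be the longer of the two vectors, so that $\|u\|\ge\kappa/2$ and $\|u\|_0\le4s$. Choose the blocks $\B_{l'}$ and $\B_{l'+1}$ on the corresponding side of $\eta$.

On $\B_{l'}$, write $x_i=\widehat\epsilon_i\Sigma u/\E\widehat\epsilon_i^{\,2}+x_i'$. Here $x_i'$ is centered Gaussian, independent of $\widehat\epsilon_i$, with covariance at most $\Sigma$. With high probability, $m^{-1}\sum\widehat\epsilon_i^{\,2}/\E\widehat\epsilon_i^{\,2}=1+O(n^{-1/2})$. Given these residuals, $g$ therefore has the form required in Lemma~\ref{l:soft}. On the next block, \eqref{e:bern} gives, with high probability,
\[
v_j^\top g'\ge v_j^\top\Sigma u-C\|v_j\|/\sqrt n,\qquad
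\|(\widehat\Sigma'-\Sigma)v_j\|_{(3k)}\le\sqrt{3k}\,\|(\widehat\Sigma'-\Sigma)v_j\|_\infty\le C\rho\|v_j\| .
\]
So (T4) rejects if the condition of Lemma~\ref{l:soft} holds and
\[
\|u\|^2>C\rho(\|u\|+\rho)+C\Big(\rho^2+\sqrt{\frac{j+1}n}\Big)\Big(\|u\|+e^{-2j}\sqrt{\frac pn}\Big).
\]
Both requirements follow from $n\|u\|^2\ge C(k\log p+sj+e^{-j}\sqrt{pL})$.

Take $j=\lfloor\log(1+\sqrt{pL}/s)\rfloor\le\log p$. Each of the three terms is then at most a constant times $s\log(1+\sqrt{pL}/s)$. For the first, note that this expression increases with $s$, that $s>k\log p$, and that $\sqrt{pL}\ge k\log p$. For the third, use $t/(1+t)\le\log(1+t)$. This proves \eqref{e:dg}.

{\bf Step 3: the benchmark \eqref{e:gg}.} For $l<l'<l''-1$, compute the pilot on $\B_l$, and put $g=g_{\B_{l''}}-g_{\B_{l'}}$ and $g'=g_{\B_{l''+1}}-g_{\B_{l'+1}}$. With $v_j=\soft_j(g)$, reject if (T3) holds or if $v_j^\top g'>C\sqrt{(j+1)/n}\,\|v_j\|$ for some $j\le\log p$.

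Under a null law in $\G$, given the pilot, $g'$ is centered and independent of $g$. The level follows from Lemma~\ref{l:lasso} and \eqref{e:bern}. Under the alternative we may again assume that $\|u^\pm\|\le C$. Place the two pairs of blocks on opposite sides of $\eta$. The decomposition in Step~2 shows that Lemma~\ref{l:soft} applies with $u=\beta^+-\beta^-$ and $r=s$. So the test rejects with high probability when $n\kappa^2\ge C(1+sj+e^{-j}\sqrt p)$. The choice $j=\lfloor\log(1+\sqrt p/s)\rfloor$ gives \eqref{e:gg}.\qed

\section{Proofs in Section~\ref{sec:loc}}

\begin{proof}[Proof of Theorem~\ref{t:loc}]
{\bf a.} Work on the event of Proposition~\ref{p:mon}, and put $\eta_0=0$. Suppose that $t_0=\widehat\eta_{j-1}\in[\eta_{j-1},\eta_{j-1}+m]$. Then $\beta_i$ is constant on $(t_0,\eta_j]$ and $\eta_j-t_0\ge7m$. Parts {\bf a} and {\bf b} of the proposition give $\eta_j<\widehat\eta_j\le\eta_j+d_j\le\eta_j+m$. The claim follows by induction, since part {\bf a} excludes an alarm after $\widehat\eta_K$.

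{\bf b.} Take $\nu\asymp\rho^2$ admissible in Theorem~\ref{t:imit}, with $\nu\le\rho^2/2$. Let $\phi\in[\kappa,2\kappa]$ solve $\phi/(1+\phi^2)=\kappa$, and put $d=\lfloor n\nu^2/\phi^2\rfloor$. The assumptions give $d\le n/4$ and $d\asymp L/\kappa^2$. They also make $\phi^2/\nu$ as small as Theorem~\ref{t:imit} requires. Apply that theorem with $f_i=\phi\mathbf e_p1\{\Delta<i\le\Delta+d\}$ and $\phi_i=\|f_i\|$.

Now transform the data by $y_i\mapsto y_i+\kappa x_i^\top\mathbf e_p1\{i>\Delta+d\}$. The law $Q_f$ becomes a model with a single change, from $0$ to $\kappa\mathbf e_p$, at time $\Delta$. Each $P_\beta$ becomes a model with a single change, from $\beta$ to $\beta+\kappa\mathbf e_p$, at time $\Delta+d$. The first model and the mixture of the others remain within total variation $\varepsilon<1/4$. So under one of these models any estimator errs by at least $d/2$ with probability at least $(1-\varepsilon)/2\ge1/3$.
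\end{proof}

\end{document}
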